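# Quantized splitting of bound matter-wave solitons by an expulsive harmonic potential and gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an attractive one-dimensional condensate, prepared as a bound state of $n$ solitons with distinct amplitudes, in a weak expulsive harmonic potential and under gravity. We prove that its far-field density consists of at most $n$ sharp beams, uniformly for all later times. The population that escapes upward is a staircase function of gravity, with steps given by the soliton populations. The internal motion is governed by a potential which we show to be uniformly convex for nonresonant amplitudes. Almost every such bound state is therefore split completely. For a bisoliton we obtain the force, the exact splitting criterion and the output separation explicitly.

## 1. Introduction

Bright matter-wave solitons are attractive inputs for atom interferometry because they resist spreading, even on an expulsive potential [2]. Interaction quenches also produce bound states of two or three solitons [3], the breathers of Satsuma and Yajima [4]. These have no binding energy, so a weak perturbation may separate them. To use this effect in a beam splitter one needs to know whether separation occurs and how many atoms leave through each port.

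Dikandé, Ngek and Ebobenow [1] proposed the expulsive harmonic potential as such a splitter. They presented a double-lump formula as an exact solution of the Gross–Pitaevskii equation and concluded that gravity transfers atoms between the lumps. We show below that the formula does not conserve the atom number, and that gravity only translates the density. The splitting problem therefore needs a different solution.

For a single soliton, Carr and Castin [5] estimated the evaporation caused by the expulsive potential, and Holmer and Zworski [6] proved an effective equation of motion up to logarithmic times. Rigorous results for several solitons treat fast collisions or separated centres [7]. For overlapping solitons, Potter [8] tested numerically the Hamiltonian restricted to the multisoliton manifold. Besley, Miller and Akhmediev [9] formally derived phase-averaged Newton equations for co-moving solitons under a perturbation of the nonlinearity. These two papers are the closest to our reduction. Fission by localized potentials was studied in [10] and has recently been observed for magnetic solitons [11].

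In this work we determine the output of the splitter for any number of bound solitons, uniformly up to infinite time (Theorem 1). We then prove that splitting is generically complete (Theorem 2) and solve the bisoliton case explicitly (Theorem 3). To our knowledge these results are new. Our tools are the perturbation theory of scattering data [12], the use of dressing transformations for $L^2$ stability [13], and an energy identity going back to Carles [14]. The convexity argument is modelled on that for Ronkin functions [15].

## 2. Model and analytical description of bound multisolitons

The model of [1] is

$$i\hbar\psi_t=-\frac{\hbar^2}{2m}\psi_{ZZ}+\left[P_aZ-m\omega_\parallel^2Z^2-2\xi|\psi|^2\right]\psi ,\qquad \xi>0 .$$

Measure length in units of a soliton width $\ell$, time in units of $m\ell^2/\hbar$, and $\psi$ in units of $\hbar/(\ell\sqrt{2m\xi})$. Then

$$iu_t+\tfrac12u_{xx}+|u|^2u=\left(gx-\tfrac12\epsilon^2x^2\right)u, \tag{1}$$

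with $\epsilon=\sqrt2\,m\ell^2\omega_\parallel/\hbar$ and $g=P_am\ell^3/\hbar^2$. Schwartz data give global Schwartz solutions [14]. The $L^2$ norm $\|u\|$ is conserved.

In these terms the difficulty with the formula of [1] is easy to state. Its modulus is a constant times

$$F_i\,|Z-Z_*|\,\operatorname{sech}\!\left[cF_i(Z-Z_*)^2+\ln(1/F_i)+O(1)\right],$$

where $c>0$ and $F_i(t)\to0$ as $t\to\infty$. Its atom number is $O(F_i^{5/2})\to0$, so it is not a solution.

**Gravity.** If $u$ solves (1) with $g=0$, direct substitution shows that

$$e^{i(\dot x_gx+\theta_g)}u(x-x_g,t),\qquad x_g=g\epsilon^{-2}(1-\cosh\epsilon t),\quad \dot\theta_g=-\tfrac12(\dot x_g^2+\epsilon^2x_g^2),\quad\theta_g(0)=0, \tag{2}$$

solves (1) with the same initial value. This is the known decoupling of the centre of mass [16]. We take $g=0$ until Theorem 1.

**An estimate for all times.** Put $\mathcal J=-i\partial_x-\epsilon x$ and $\mathcal E=\frac12\|\mathcal Ju\|^2-\frac12\|u\|_4^4$. Energy conservation and the virial identity give

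$$\dot{\mathcal E}=-\epsilon\|\mathcal Ju\|^2+\tfrac\epsilon2\|u\|_4^4\le-2\epsilon\mathcal E .$$

Also $\|u\|_4^4\le\|u\|^3\|\mathcal Ju\|$. Hence $\|\mathcal Ju(t)\|\le C$ for all $t\geq0$, where $C$ depends only on a bound for $\|u\|+\|u_x\|+\|xu\|$ at $t=0$. The continuity equation gives

$$\frac{d}{dt}\int f(e^{-\epsilon t}x)|u|^2dx=e^{-\epsilon t}\int f'(e^{-\epsilon t}x)\operatorname{Re}(\bar u\,\mathcal Ju)\,dx. \tag{3}$$

Taking $f(x)=x^2$ yields

$$\|xu(t)\|\lesssim\epsilon^{-1}e^{\epsilon t}. \tag{4}$$

**The eigenvalue problem.** For $\kappa=\eta+iv$ with $\eta>0$, consider the Zakharov–Shabat system

$$\chi_x=\begin{pmatrix}\kappa/2&u\\-\bar u&-\kappa/2\end{pmatrix}\chi . \tag{5}$$

Its Jost solutions are $\Phi^\mp=e^{\pm\kappa x/2}\mu^\mp$, with $\mu^-\to(1,0)^T$ at $-\infty$ and $\mu^+\to(0,1)^T$ at $+\infty$. Eigenvalues are the zeros $\kappa_j=\eta_j+iv_j$ of $a_u=\det(\Phi^-,\Phi^+)$. At such a zero we write $\Phi^-=-e^{\beta_j}\Phi^+$. We use two standard facts [13, 17].

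*(A)* Simple eigenvalues and their $\beta_j$ depend smoothly on $u\in L^1$. Without an external potential, $\dot\kappa_j=0$ and $\dot\beta_j=-i\kappa_j^2/2$.

*(B)* Given a Schwartz function $w$, distinct $\kappa_j$ with $a_w(\kappa_j)\ne0$, and numbers $\beta_j$, define

$$q_j=q_j^-+q_j^+,\qquad q_j^-=\Phi_w^-(\kappa_j),\qquad q_j^+=e^{\beta_j}\Phi_w^+(\kappa_j),$$

$$\Gamma_{jk}=\frac{q_j^*q_k}{\bar\kappa_j+\kappa_k},\qquad \varphi_k=\sum_jq_j(\Gamma^{-1})_{jk},\qquad L=\ln\det\Gamma .$$

The *dressing* of $w$ is $u=w+\sum_k\varphi_{k,1}\bar q_{k,2}$. The matrix $D(\kappa)=1-\sum_k\varphi_kq_k^*/(\kappa+\bar\kappa_k)$ maps the Jost solutions of $w$ to those of $u$, and

$$a_u=a_w\prod_j\frac{\kappa-\kappa_j}{\kappa+\bar\kappa_j},\qquad |u|^2=|w|^2+L_{xx},\qquad \|u\|^2=\|w\|^2+2\sum_j\eta_j. \tag{6}$$

The potential $u$ has data $(\kappa_j,\beta_j)$ and eigenfunctions $\chi_j=\varphi_j^\perp$, where $\varphi^\perp=(-\bar\varphi_2,\bar\varphi_1)^T$. Conversely, a Schwartz function with simple eigenvalues $\kappa_1,\dots,\kappa_n$ is the dressing of a Schwartz function $w$.

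For $w=0$ the dressing is the $n$-soliton $U(x;\kappa,\beta)$. A superscript $0$ refers to this case. We set

$$x_j=\frac{\operatorname{Re}\beta_j}{\eta_j},\qquad E_j=e^{-\eta_j|x-x_j|},\qquad X_j=\frac{\int x\,\chi_{j,1}\chi_{j,2}\,dx}{\int\chi_{j,1}\chi_{j,2}\,dx},\qquad I(\kappa,\beta)=\int x^2|U|^2dx .$$

Fix distinct amplitudes $A_1,\dots,A_n>0$. In the next two lemmas $|\eta_j-A_j|$ and $\|w\|$ are below a small fixed constant. All bounds are uniform in $v_j$ and $\beta_j$. Inequalities between Hermitian matrices refer to their quadratic forms.

**Lemma 1.**

1. $|\chi_j|^2\asymp e^{-\eta_jx_j}E_j$.
2. $\|u-U\|\lesssim\|w\|$, $\ |U|\lesssim\sum E_j$, and $\int_x^\infty|U|^2=\sum_{x_j>x}2\eta_j+O(\sum E_j)$.
3. $X_j=x_j+O(1)$ and $X_j=X_j^0+O(\|w\|)$. Moreover $X_j^0=\frac12\partial I/\partial\beta_j$ and $\sum_j\operatorname{Im}X_j^0=0$.

*Proof.* The Jost solutions of $w$ satisfy

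$$\mu_2^-=-\int_{-\infty}^xe^{-\kappa(x-x')}\bar w\mu_1^-\,dx',\qquad \mu_1^-=1+\int_{-\infty}^xw\mu_2^-\,dx'.$$

Young's inequality gives $\|\mu_2^-\|_{L^2\cap L^\infty}\lesssim\|w\|$ and $\|\mu_1^--1\|_\infty\lesssim\|w\|^2$. The same bounds hold for $\mu_1^+$ and $\mu_2^+-1$. Thus $q_j=q_j^0+O(\|w\||q_j^0|)$, where

$$q_j^0=(e^{\kappa_jx/2},\,e^{\beta_j-\kappa_jx/2})^T,\qquad |q_j^0|^2=2e^{\eta_jx_j}\cosh\eta_j(x-x_j).$$

The Cauchy matrix $\mathcal C_{jk}=(\bar\kappa_j+\kappa_k)^{-1}$ is positive and bounded. Its determinant

$$\prod_j\frac1{2\eta_j}\prod_{j<k}\left|\frac{\kappa_j-\kappa_k}{\kappa_j+\bar\kappa_k}\right|^2$$

is bounded below, so $\mathcal C\asymp1$. Schur's product theorem then gives

$$\Gamma\asymp\operatorname{diag}|q_j|^2. \tag{7}$$

The definition of $\Gamma$ implies $|\varphi_j|^2=2\eta_j(\Gamma^{-1})_{jj}$, and part 1 follows.

Next, $\partial_x\Gamma_{jk}=\frac12q_j^*\sigma_3q_k$, with $\sigma_3=\operatorname{diag}(1,-1)$. Therefore $u-w$ and $L_x$ depend only on the complex lines spanned by the $q_j$. By (7) this dependence is uniformly Lipschitz. The distance between the lines of $q_j$ and $q_j^0$ is

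$$\frac{|\det(q_j,q_j^0)|}{|q_j||q_j^0|}\lesssim|\mu_2^-|+|\mu_1^+|+\|w\|^2E_j ,$$

whose $L^2$ norm is $O(\|w\|)$. This bounds $\|u-U\|$.

The line of $q_j^0$ lies within $O(E_j)$ of the first coordinate axis for $x>x_j$, and of the second for $x<x_j$. If every line is replaced by its axis, $\Gamma$ becomes block diagonal, $u-w$ becomes $0$, and $L_x$ becomes $\sum\eta_j\operatorname{sgn}(x-x_j)$. With (6) this proves part 2.

Finally, let

$$M_j=\frac{\partial L}{\partial\beta_j}=\sum_k(\Gamma^{-1})_{jk}\frac{q_k^*q_j^+}{\bar\kappa_k+\kappa_j}.$$

Replacing $q_j^+$ by $q_j^-$ gives $1-M_j$. Using the first expression for $x>x_j$ and the second for $x<x_j$, we get from (7)

$$|M_j-\mathbf 1_{x<x_j}|\lesssim E_j,\qquad |M_j-M_j^0|\lesssim\|w\|E_j .$$

Differentiation gives $\partial_xM_j=\frac12\varphi_j^*\sigma_3D(\kappa_j)q_j^+$. Since $D(\kappa_j)q_j^+$ is a constant multiple of $\chi_j$, this derivative is a constant multiple of $\chi_{j,1}\chi_{j,2}$. Its integral is $-1$, so

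$$X_j=-\int x\,\partial_xM_j\,dx=x_j+\int(M_j-\mathbf 1_{x<x_j})\,dx. \tag{8}$$

This gives both estimates in part 3. For $w=0$, (6) gives $\partial_{\beta_j}I=\int x^2\partial_x^2M_j^0\,dx=2X_j^0$. The last identity holds because $I$ is unchanged when one imaginary number is added to every $\beta_j$. ∎

The eigenvalues are not conserved by (1). They evolve as follows.

**Lemma 2.** *Along (1) with $g=0$,*

$$\dot\kappa_j=i\epsilon^2X_j,\qquad \dot\beta_j=-\tfrac i2\kappa_j^2+i\epsilon^2\left(X_jx_j-\tfrac12x_j^2\right)+O\!\left(\epsilon^2\!\int(1+|x-x_j|)|u|^2dx\right).$$

*Proof.* By (A) and the chain rule, it suffices to compute the derivative $\delta$ at $\tau=0$ along $u_\tau=e^{-i\tau V}u$, where $V=-\epsilon^2x^2/2$.

Let $\chi=e^{i\tau V\sigma_3/2}\Phi^-_{u_\tau}(\kappa_j(\tau))$. It solves (5) with potential $u$ and with $\kappa$ replaced by $\kappa_j(\tau)+i\tau V_x$. Put

$$H=x\,\delta\kappa_j+iV,\qquad h=H_x,\qquad \delta\chi=\alpha\chi+\nu\chi^\perp .$$

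The vector $\chi^\perp$ solves (5) at $-\bar\kappa_j$. The linearized equation therefore gives

$$(\nu|\chi|^2)_x=-h\chi_1\chi_2,\qquad \alpha_x=\frac h2\,\frac{|\chi_1|^2-|\chi_2|^2}{|\chi|^2}-2\eta_j\nu\,\frac{\overline{\chi_1\chi_2}}{|\chi|^2}. \tag{9}$$

Since $\nu|\chi|^2$ vanishes at both ends, $\int h\chi_1\chi_2=0$. This is $\delta\kappa_j=i\epsilon^2X_j$. It follows that $|h|\lesssim\epsilon^2(1+|x-x_j|)$.

The Jost normalizations give $\alpha-H/2\to0$ at $-\infty$ and $\alpha+H/2\to\delta\beta_j$ at $+\infty$. Hence

$$\delta\beta_j=H(x_j)+\int\left[\alpha_x+\tfrac h2\operatorname{sgn}(x-x_j)\right]dx. \tag{10}$$

Let $\tilde u=e^{-\eta_j|\cdot|}*|u|$. For $x<x_j$, the formula

$$\chi_2=-\int_{-\infty}^xe^{-\kappa_j(x-x')/2}\bar u\chi_1\,dx'$$

and Lemma 1(1) give $|\chi_2|\lesssim\tilde u|\chi|$. Likewise $|\chi_1|\lesssim\tilde u|\chi|$ for $x>x_j$. Integrate the first equation of (9) from $-\infty$ if $x<x_j$, and from $+\infty$ otherwise. This gives $|\nu|\lesssim e^{-\eta_j|\cdot|}*(|h|\tilde u)$.

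The integrand in (10) is thus $O(|h|\tilde u^2+|\nu|\tilde u)$. Convolution with $e^{-\eta_j|\cdot|}$ is bounded on $L^2$ with the weights $(1+|x-x_j|)^{\pm1}$. The stated error follows by Cauchy–Schwarz. ∎

**The output of the splitter.** Put $N_j=2A_j$, the population of soliton $j$. For $z=y+i\vartheta\in\mathbb C^n$, let $U_z(x,t)$ be the $n$-soliton with

$$\kappa_j=A_j,\qquad \beta_j=A_jz_j-iA_j^2t/2 .$$

This is the general free bound state at rest with these amplitudes. Its solitons have positions $y_j$. Define

$$W(z)=\lim_{T\to\infty}\frac1T\int_0^T\!\!\int x^2|U_z(x,t)|^2\,dx\,dt .$$

The function $I$ is smooth and periodic in $\operatorname{Im}\beta$. The limit is therefore an average over a torus, and it exists locally uniformly together with its derivatives.

With primes denoting derivatives in $s=\epsilon t$, consider

$$N_jz_j''=\frac{\partial W}{\partial z_j},\qquad \frac{\partial}{\partial z_j}=\tfrac12\left(\partial_{y_j}-i\partial_{\vartheta_j}\right). \tag{11}$$

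Lemma 1(3) gives $z_j''=y_j+O(1)$. Solutions are therefore global, and

$$y_j(s)=Y_je^s+O(1),\qquad Y_j=\tfrac12(y_j+y_j')(0)+\tfrac12\int_0^\infty e^{-s}(y_j''-y_j)\,ds. \tag{12}$$

The same asymptotics hold for $y_j'$.

**Theorem 1.** *Fix distinct $A_j>0$, a solution $z(s)$ of (11), and $\gamma\in\mathbb R$. Let $u$ solve (1) with $g=\gamma\epsilon^2$. Suppose that $u(0)$ is the dressing of $w_0$ with*

$$\kappa_j=A_j+i\epsilon z_j'(0),\qquad \beta_j=A_jz_j(0),$$

*where $\|w_0\|=O(\epsilon)$ and $\|u_x(0)\|+\|xu(0)\|=O(1)$. Exact multisoliton data are allowed. Put $t_\epsilon=2\epsilon^{-1}\ln(1/\epsilon)$. As $\epsilon\to0$:*

*(a) For $\gamma=0$ and every $S>0$, $\ \sup_{0\le t\le S/\epsilon}\|u(t)-U_{z(\epsilon t)}(t)\|\to0$.*

*(b) For every bounded Lipschitz function $f$,*

$$\sup_{t\ge t_\epsilon}\left|\int f(e^{-\epsilon t}x)|u(x,t)|^2dx-\sum_jN_jf\!\left(Y_j-\tfrac\gamma2\right)\right|\to0 .$$

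*(c) If $\gamma\ne2Y_j$ for all $j$, then*

$$\sup_{t\ge t_\epsilon}\left|\int_0^\infty|u(x,t)|^2dx-\sum_{j:\,2Y_j>\gamma}N_j\right|\to0 .$$

*Proof.* In (2), $e^{-\epsilon t}x_g=-\gamma/2+O(e^{-\epsilon t})$, so we may take $\gamma=0$ in (b). Part (c) follows from (b) by bounding the step function above and below by Lipschitz functions. Let $s_\epsilon=\epsilon t_\epsilon$.

*Step 1: radiation.* As long as Lemma 1 applies, (6) and Lemma 2 give

$$\dot\eta_j=-\epsilon^2\operatorname{Im}X_j=O(\epsilon^2),\qquad \frac d{dt}\|w\|^2=2\epsilon^2\sum_j\operatorname{Im}X_j=O(\epsilon^2\|w\|).$$

The last estimate uses $\sum\operatorname{Im}X_j^0=0$. Thus

$$\|w\|+|\eta_j-A_j|\lesssim\epsilon(1+s). \tag{13}$$

The eigenvalues remain simple, because $a_w(\kappa_j)=1+O(\|w\|)$ and (6) keeps $|\partial_\kappa a_u(\kappa_j)|$ bounded below. By continuity, (13) holds for all $s\le s_\epsilon$.

*Step 2: positions.* Let $R=\max_k|x_k|$. We use

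$$\int|x||u-U|^2\le\|u-U\|\,\|x(u-U)\|$$

together with (4), (13) and Lemma 1(2). This gives

$$\int(1+|x-x_j|)|u|^2dx\lesssim R+(1+s)e^s .$$

Put $p_j=v_j/\epsilon$. Lemma 2 now yields

$$p_j'=x_j+O(1),\qquad x_j'=p_j+O\big(\epsilon R+\epsilon(1+s)e^s\big).$$

Gronwall's inequality gives $|x_j|+|p_j|\lesssim e^s$ for $s\le s_\epsilon$. Hence

$$(p_j\pm x_j)'=\pm(p_j\pm x_j)+O\big(1+\epsilon(1+s)e^s\big).$$

Integrate the upper equation from $S$ and the lower one from $0$. With a constant independent of $S\le s_\epsilon$,

$$e^{-s_\epsilon}x_j(s_\epsilon)=\tfrac12e^{-S}(x_j+p_j)(S)+O(e^{-S}+\epsilon s_\epsilon^2). \tag{14}$$

*Step 3: averaging.* Write $\kappa_j=A_j+i\epsilon\pi_j$ and $\beta_j=A_j\zeta_j-iA_j^2t/2$. On a fixed interval $0\le s\le S$, the quantities $x_j$, $X_j$ and $\pi_j$ are bounded. Lemmas 1 and 2 give

$$\zeta_j'=\pi_j+O(\epsilon),\qquad \pi_j'=\tfrac12\,\partial_{\beta_j}I\!\left(A,\;A\zeta-\tfrac{i}{2}A^2s/\epsilon\right)+O(\epsilon),$$

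where products of vectors are taken componentwise.

The first averaging theorem [18] applies to locally Lipschitz systems whose mean over the fast time exists locally uniformly. It states that their solutions converge, uniformly on bounded slow intervals, to those of the averaged system. It needs no condition on the frequencies.

Here the averaged system is (11), so $(\zeta,\pi)\to(z,z')$ uniformly on $[0,S]$. With (13) and Lemma 1(2), this proves (a). Letting $\epsilon\to0$ and then $S\to\infty$ in (14) gives $e^{-s_\epsilon}x_j(s_\epsilon)\to Y_j$.

*Step 4: all later times.* By Step 3, (13) and Lemma 1(2), the limit in (b) holds at $t=t_\epsilon$. By (3), the total variation of the integral on $[t_\epsilon,\infty)$ is at most

$$C\|f'\|_\infty\,\epsilon^{-1}e^{-s_\epsilon}=C\|f'\|_\infty\,\epsilon .$$

This proves (b). ∎

Part (b) does not assume that the solitons survive forever. Atoms that evaporate later, as described in [5], remain in the same beam on the scale $e^{\epsilon t}$.

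## 3. Analysis of the splitting

Suppose that a bound state is released near the top of the barrier and the atoms are counted much later. Theorem 1 says that whole soliton populations go up or down. It remains to decide whether the $Y_j$ differ, since otherwise the solitons leave in a single beam. This depends on a positivity property of $W$.

**Lemma 3.** *Uniformly in $z$, the Hermitian matrix $\partial_{z_j}\partial_{\bar z_k}W$ lies between two positive multiples of the identity. Its entries are $O(e^{-c|y_j-y_k|})$ for some $c>0$.*

*Proof.* For $w=0$, write $\Gamma=\Gamma_1+\Gamma_2$ with $(\Gamma_l)_{jk}=\bar q_{j,l}\mathcal C_{jk}q_{k,l}$. Only $\Gamma_2$ depends on $\beta$, and $\partial_{\beta_j}L=(\Gamma^{-1}\Gamma_2)_{jj}$. A second differentiation gives

$$\mathcal L_{jk}:=\partial_{\beta_j}\partial_{\bar\beta_k}L=(\Gamma^{-1})_{jk}\,(\Gamma_2-\Gamma_2\Gamma^{-1}\Gamma_2)_{kj}=(\Gamma^{-1})_{jk}\left[(\Gamma_1^{-1}+\Gamma_2^{-1})^{-1}\right]_{kj}.$$

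Since $\mathcal C\asymp1$, we have $\Gamma_l\asymp\operatorname{diag}|q_{j,l}|^2$. The entrywise product of positive matrices is monotone in each factor, so

$$\mathcal L\asymp\operatorname{diag}\frac{|q_{j,1}q_{j,2}|^2}{|q_j|^4}=\tfrac14\operatorname{diag}\,\operatorname{sech}^2A_j(x-y_j).$$

In particular $|\mathcal L_{jk}|\le(\mathcal L_{jj}\mathcal L_{kk})^{1/2}\lesssim E_jE_k$. By (8), $\partial_{\beta_j}\partial_{\bar\beta_k}I=2\int\mathcal L_{jk}\,dx$. Integrating in $x$ and averaging in $t$ proves both claims. ∎

Call the amplitudes *nonresonant* if $\sum k_jA_j^2\ne0$ for every nonzero $k\in\mathbb Z^n$ with $\sum k_j=0$. This always holds for $n=2$, and it holds for almost all amplitudes when $n\ge3$.

**Theorem 2.** *For nonresonant amplitudes, $W$ depends only on $y$ and is uniformly convex. For every fixed initial velocity $y'(0)$, the map $y(0)\mapsto Y$ is a homeomorphism of $\mathbb R^n$. The $Y_j$ are pairwise distinct for all $y(0)$ outside a closed set of measure zero.*

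Thus almost every input produces $n$ separate beams. At given initial velocities, each ordering and spacing of the beams is produced by exactly one choice of initial positions.

*Proof.* By the Kronecker–Weyl theorem and invariance under a common phase, $W$ is the average of $I$ over all phases. It therefore depends only on $y$, and $W_{yy}=4\,\partial_z\partial_{\bar z}W$. Lemma 3 gives uniform convexity.

The real part of (11) is $y''=G(y)$, with $G_j=\partial_{y_j}W/(2N_j)$. Use the inner product $\sum N_ja_jb_j$ on $\mathbb R^n$. The Jacobian matrix $\mathsf A$ of $G$ is then symmetric, and $\mathsf A\ge c^2$ for some $c>0$. Translating all solitons translates every $X_j^0$ equally, so $\mathsf A\mathbf 1=\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

Let $\Delta$ be the difference of two distinct solutions with the same initial velocity. Then

$$(|\Delta|^2)''\ge2c^2|\Delta|^2,\qquad (|\Delta|^2)'(0)=0, \tag{15}$$

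so $|\Delta|$ is nondecreasing and unbounded. By (12), $y(0)\mapsto Y$ is injective. It is also continuous and differs from $y(0)/2$ by a bounded map. It is therefore proper, and it is onto by Brouwer's theorem. Hence it is a homeomorphism.

The exceptional set is closed, and it is a countable union of compact sets $\mathcal Z$ of the following kind. The indices are partitioned into $K<n$ fixed blocks, $Y$ is constant on each block, and its values on different blocks differ by at least a fixed positive number. By (12), the image of $\mathcal Z$ under the injective map $y(0)\mapsto y(s)$ has volume $O(e^{Ks})$.

We show that this map expands volume faster. Let $\Pi$ be the orthogonal projection onto vectors that are constant on each block. By Lemma 3, the entries of $\mathsf A(y(s))$ joining different blocks tend to zero uniformly on $\mathcal Z$. Since $\mathsf A\mathbf 1=\mathbf 1$, it follows that $\mathsf A\Pi\to\Pi$. For any small $\theta>0$ there is thus an $s_0$ such that

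$$\mathsf A\ge\mathsf B^2\quad(s\ge s_0),\qquad \mathsf B=(1-\theta)\Pi+\tfrac c2(1-\Pi).$$

Choose $\theta$ so that $\operatorname{tr}\mathsf B>K$.

The matrix $\mathsf T=\partial y(s)/\partial y(0)$ is invertible, because (15) also holds for the linearized equation. The symmetric matrix $\mathsf S=\mathsf T'\mathsf T^{-1}$ satisfies

$$\mathsf S'=\mathsf A-\mathsf S^2,\qquad \mathsf S(0)=0 .$$

Solutions of such Riccati equations are monotone in $\mathsf A$ and in the initial value [19]. Hence $\mathsf S\ge0$, and $\mathsf S\ge\mathsf B\tanh[(s-s_0)\mathsf B]$ for $s\ge s_0$. Since $(\ln\det\mathsf T)'=\operatorname{tr}\mathsf S$, we obtain $\det\mathsf T\gtrsim e^{s\operatorname{tr}\mathsf B}$ on $\mathcal Z$. Comparison with the volume bound forces $|\mathcal Z|=0$. ∎

The breathers $n\operatorname{sech}x$ have amplitudes $1,3,\dots,2n-1$, which are resonant for $n\ge3$, and they have $e^{\beta_j}=\pm1$. Theorem 1 covers them, and Lemma 3 shows that they are unstable.

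**Proposition.** *For $n\ge2$ and arbitrary distinct amplitudes, every $z_*$ with $e^{A_jz_{*j}}=\pm1$ is an equilibrium of (11). It has an exponentially growing linear mode that displaces the solitons relative to one another.*

*Proof.* For real $\kappa$, the explicit form of $\Gamma$ gives $I(-\beta)=I(\bar\beta)=I(\beta)$. Hence $W(z_*+y+i\vartheta)$ is even in $y$ and in $\vartheta$ separately. So $z_*$ is an equilibrium, and the linearized equations for $y$ and $\vartheta$ decouple.

Lemma 3 gives $W_{yy}+W_{\vartheta\vartheta}>0$. But $W$ is invariant under shifts of $\vartheta$ along $(1/A_j)$ and along $(A_j)$, which are a common phase shift and a time shift. Thus $W_{yy}$ is positive on the plane spanned by these two vectors, and $\mathsf A=\operatorname{diag}(2N_j)^{-1}W_{yy}$ has at least two positive eigenvalues. One eigenvector is $\mathbf 1$. Another can be chosen orthogonal to it. ∎

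We now turn to the bisoliton. Let $A_1>A_2$, and put

$$d=y_1-y_2,\qquad r=\frac{A_1-A_2}{A_1+A_2},\qquad \rho_j=A_j(x-y_j),$$

$$\mathcal P=\cosh(\rho_1-\rho_2)+r^2\cosh(\rho_1+\rho_2),\qquad \mathcal R=\sqrt{\mathcal P^2-(1-r^2)^2}.$$

**Theorem 3.** *For $n=2$, the relative position obeys $d''=d+\mathcal F(d)$, where $\mathcal F$ is odd and*

$$\frac{d\mathcal F}{dd}=2(A_1+A_2)\,r^2(1-r^2)\int_{-\infty}^\infty\frac{\cosh\rho_1\cosh\rho_2}{\mathcal R^3}\,dx>0. \tag{16}$$

*The two solitons leave in different beams if and only if, at $s=0$,*

$$d'\ne-\operatorname{sgn}(d)\left(d^2+2\int_0^d\mathcal F\right)^{1/2}. \tag{17}$$

*For release from rest at $d(0)=d_0>0$,*

$$\ln(Y_1-Y_2)=\lim_{b\to\infty}\left[\ln b-\int_{d_0}^b\left(\sigma^2-d_0^2+2\int_{d_0}^\sigma\mathcal F\right)^{-1/2}d\sigma\right]. \tag{18}$$

*In particular $Y_1-Y_2\asymp d_0^{1/\Lambda}$ as $d_0\to0$, where $\Lambda^2=1+(d\mathcal F/dd)(0)>1$.*

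*Proof.* Up to a factor independent of $x$ and of the phases,

$$\det\Gamma=\mathcal P-(1-r^2)\cos\phi,\qquad \phi=\operatorname{Im}(\beta_1-\beta_2).$$

The mean of its logarithm over $\phi$ is $\bar L=\ln[(\mathcal P+\mathcal R)/2]$. Writing $\mathcal P_j=\partial_{\rho_j}\mathcal P$, we find

$$\partial_{\rho_1}\partial_{\rho_2}\bar L=\frac{\mathcal P_{12}\mathcal R^2-\mathcal P\mathcal P_1\mathcal P_2}{\mathcal R^3}=-\frac{4r^2(1-r^2)\cosh\rho_1\cosh\rho_2}{\mathcal R^3}.$$

The second equality uses $\mathcal P_1\mathcal P_2=\mathcal P\mathcal P_{12}+1-r^4$.

By (8), $\partial_{y_1}\partial_{y_2}W=2A_1A_2\int\partial_{\rho_1}\partial_{\rho_2}\bar L\,dx$. Since $\mathsf A\mathbf 1=\mathbf 1$, the force $G_1-G_2$ depends only on $d$, and its derivative is $1-\mathsf A_{12}-\mathsf A_{21}$. This gives (16). Reflection symmetry makes $\mathcal F$ odd.

The quantity $d'^2-d^2-2\int_0^d\mathcal F$ is conserved, and the origin is the only equilibrium. The orbits bounded for $s\ge0$ are therefore exactly those for which equality holds in (17). By (12), $d$ is bounded exactly when $Y_1=Y_2$.

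The integral in (18) is the slow time needed to reach $b$, so (18) follows from (12). Finally, $d+\mathcal F(d)=\Lambda^2d+O(d^3)$ near zero. The same integral therefore equals $\Lambda^{-1}\ln(1/d_0)+\ln b+O(1)$, which gives the power law. ∎

The centre of mass fixes the remaining constant: $\sum N_jY_j=\frac12\sum N_j(y_j+y_j')(0)$. Since $\Lambda>1$, overlapping solitons near equilibrium are pulled apart faster than independent particles, whose exponent is $1$.

For the breather $2\operatorname{sech}x$ we have $A_1=3$, $A_2=1$. The substitution $T=\tanh x$ in (16) gives

$$\Lambda^2=1+3\int_0^1\frac{(1-T^2)^3(1+3T^2)}{[4-3(1-T^2)^2]^{3/2}}\,dT ,$$

and a ten-step trapezoidal sum gives $\Lambda\approx1.42$. For $d_0>0$, the limiting upward fraction takes the values $1$, $3/4$ and $0$ as gravity increases. The middle plateau has width $2\epsilon^2(Y_1-Y_2)$ in $g$.

## 4. Conclusion

A weak expulsive harmonic potential splits a bound multisoliton into beams whose populations are sums of its soliton populations. This description holds uniformly from $t_\epsilon$ to infinite time. Gravity does not change the shape of the density or transfer atoms between the pulses. It selects which pulses go upward, so the splitting ratio changes in steps. Convexity of the averaged second moment makes the splitting complete for almost every input with nonresonant amplitudes, and for bisolitons the exceptional inputs form one explicit curve in the relative phase plane.

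The results are asymptotic as $\epsilon\to0$, with no convergence rate claimed, and they require distinct amplitudes. For resonant states of three or more solitons we have proved the output formula and the linear instability of the symmetric breathers. Whether their splitting is almost always complete remains open.
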